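# The torque anomaly in sectors of arbitrary section, and its resolution for the conducting wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a perfectly conducting wedge, the vacuum torque on a strip of one wall differs from minus the angular derivative of the energy in the adjacent layer. Milton, Parashar, Abalo, Kheirandish and Kirsten found that this torque anomaly is absent from a closed annular sector, but left open why it occurs in the wedge. We extend their result to the electromagnetic field in a sector of any bounded Lipschitz solid of revolution that stays away from the axis, and to a general class of smooth cutoffs. No TE/TM decomposition is needed. The renormalized energy is given by an exact formula, which shows that the torque is always attractive and bounds it on both sides. We then treat the wedge itself, with no inner cylinder, and compute the Poynting vector induced when one wall turns slowly. For every opening angle, the net flux into the layer equals the anomaly times the angular velocity. This includes the nonlinear term peculiar to electromagnetism.

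## I. Introduction

Fulling, Mera and Trendafilova [1] noticed an apparent failure of the principle of virtual work in a conducting wedge $0<\theta<\alpha$. With $\hbar=c=1$ and $p=\pi/\alpha$, the energy density and azimuthal pressure are [2]

$$T^{00}=\frac P3=-\frac{f}{720\pi^2\rho^4},\qquad f=(p^2+11)(p^2-1).\tag{1.1}$$

Let $\mathcal E$ be the energy per unit length in $r_1<\rho<r_2$, and $\tau$ the torque per unit length on the corresponding strip of one wall. Then

$$\tau+\frac{\partial\mathcal E}{\partial\alpha}=\frac{11-5p^2}{360\pi^2}\left(\frac1{r_1^2}-\frac1{r_2^2}\right),\tag{1.2}$$

where zero was expected. Dowker [3] found surface terms that would cancel the scalar version of this anomaly, and stressed that he had no derivation of them.

Milton and collaborators closed the wedge with two coaxial cylinders, for a scalar field [4] and for electromagnetism [5]. Using Bessel asymptotics and two point-splitting regulators, they showed that the divergences are at most linear in $\alpha$. After a numerically determined linear function is subtracted, no anomaly remains. Their argument needs separation of variables and an inner cylinder, and Ref. [5] defers the explanation of the $p^2$ term in Eq. (1.2).

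Related exact results exist for the scalar annular piston [6] and for straight electromagnetic pistons [7]. Virtual work has been established in inhomogeneous backgrounds [8], and there are rigorous trace formulas for separated obstacles [9]. For the wedge, Miao [10] obtained the static stress near $\alpha=\pi$ by deforming a plane. Fosco and Guntsche [11] recently studied a wedge with a vibrating arc and walls at rest. To our knowledge, neither a curved cavity of general section nor the energy flux due to a turning wall has been treated.

We obtain two results. For the first, let $\Sigma$ be a bounded, connected Lipschitz domain in the $(\rho,z)$ half-plane, possibly with holes, on which $0<a\le\rho\le b$. Sweeping $\Sigma$ through an angle $\alpha$ gives a cavity, whose walls are perfect conductors. For every cutoff $\chi$ in the class (2.11) below, as the cutoff length $\delta\to0$,

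$$E_\chi=A+B\alpha+E_{\rm ren}(\alpha)+o(1),\qquad \tau_\chi=-B-E_{\rm ren}'(\alpha)+o(1).\tag{1.3}$$

Here $\tau_\chi$ is computed from the Maxwell stress, $A$ and $B$ depend on $\chi$ and $\delta$ but not on $\alpha$, and

$$E_{\rm ren}(\alpha)=\frac1{2\pi}\int_0^\infty d\zeta\sum_j\ln\left(1-e^{-2\alpha\eta_j(\zeta)}\right).\tag{1.4}$$

The positive numbers $\eta_j(\zeta)$ come from an eigenvalue problem on $\Sigma$ that involves neither $\alpha$ nor the cutoff.

For the second result, let one wall of the infinite wedge turn slowly with angular velocity $\Omega$. Exclude the points within a distance $\epsilon$ of that wall. To first order in $\Omega$, the outward energy flux per unit length through $\rho=r$ is

$$\Phi(r)=\Omega\left[-\frac1{40\pi^2\epsilon^2}+\frac{11-5p^2}{360\pi^2r^2}+O(\epsilon)\right].\tag{1.5}$$

The first term cancels in $\Phi(r_1)-\Phi(r_2)$, and the second supplies exactly the missing energy in Eq. (1.2).

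Section II sets up the cavity modes. The divergent terms are isolated in Sec. III, and Eqs. (1.3) and (1.4) are proved in Sec. IV. Section V gives the Green's dyadic of the wedge in a form suited to a moving wall, and Eq. (1.5) is derived in Sec. VI. We conclude in Sec. VII.

## II. Sector of arbitrary section

In Secs. II–IV, $\nabla$, div and curl are the flat operators in the $(\rho,z)$ plane, and integrals over $\Sigma$ have measure $d\rho\,dz$. The modes are

$$\mathbf E=\mathbf v\sin\nu\theta+\hat{\boldsymbol\theta}\,\frac w\rho\cos\nu\theta,\qquad \nu=mp,$$

where $w$ and the tangential part of $\mathbf v=(v_\rho,v_z)$ vanish on $\partial\Sigma$. Their squared frequencies are the nonzero stationary values of

$$\omega^2=\frac{\int_\Sigma\left[\rho(\operatorname{curl}\mathbf v)^2+\rho^{-1}|\nabla w-\nu\mathbf v|^2\right]}{\int_\Sigma\left[\rho|\mathbf v|^2+\rho^{-1}w^2\right]}.\tag{2.1}$$

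For $m=0$ only $w$ is present, and the frequencies do not depend on $\alpha$.

### A. Reduced Green's operator

Let $C$ be the nonnegative self-adjoint operator with form $\int\rho(\operatorname{curl}\mathbf v)^2$ on fields with zero tangential trace. Let $D=-\nabla\rho\operatorname{div}$ be the one with form $\int\rho(\operatorname{div}\mathbf v)^2$, with no boundary condition on the form domain. Their ranges are orthogonal, so $CD=DC=0$. Varying Eq. (2.1) gives

$$C\mathbf v+\frac\nu\rho(\nu\mathbf v-\nabla w)=\omega^2\rho\mathbf v,\qquad \operatorname{div}\frac{\nu\mathbf v-\nabla w}{\rho}=\frac{\omega^2w}\rho.\tag{2.2}$$

Take $\nu,\omega\ne0$. The divergence of the first equation shows that the second is equivalent to Gauss's law, $\nu w=\rho\operatorname{div}(\rho\mathbf v)$. Eliminating $w$ gives $L(\nu^2,-\omega^2)\mathbf v=0$, where

$$L(x,y)=C+\rho^{-1}D\rho+\frac x\rho+y\rho\tag{2.3}$$

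acts on fields with $\mathbf v\in\operatorname{dom}C$ and $\rho\mathbf v\in\operatorname{dom}D$.

This operator is not self-adjoint. However, because $CD=DC=0$, it factorizes on both axes:

$$xL(x,0)\rho^{-1}=(C+x/\rho)(D+x/\rho),\qquad y\rho L(0,y)=(D+y\rho)(C+y\rho).$$

With $R=L^{-1}$ and $x,y>0$, we therefore define

$$\begin{aligned}X(x)&=\rho R(x,0)=x(D+x/\rho)^{-1}(C+x/\rho)^{-1},\\ Y(y)&=R(0,y)\rho^{-1}=y(C+y\rho)^{-1}(D+y\rho)^{-1}.\end{aligned}\tag{2.4}$$

Let $C_0$ and $D_0$ be $C$ and $D$ with the weight $\rho$ replaced by 1. By the Hodge decomposition, the eigenvalues $\lambda_j$ of $C_0+D_0$ are the Dirichlet eigenvalues of $\Sigma$, its nonzero Neumann eigenvalues, and one zero for each hole. By Weyl's law they grow linearly with $j$.

Both $X$ and $Y$ are Hilbert–Schmidt. To see this, let $q=x/\rho$ or $y\rho$. By min-max on the quotient by $\ker C$, the nonzero eigenvalues of $q^{-1/2}Cq^{-1/2}$ are within constant factors of those of $C_0$. Hence $(C+q)^{-1}$ is a Hilbert–Schmidt operator plus a bounded self-adjoint operator with range in $\ker C$. The same holds for $D$. The two kernels are orthogonal apart from the finitely many harmonic fields, so the product of the two remaining pieces has finite rank.

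A product $UV$ of bounded positive operators has the same nonzero eigenvalues, with multiplicity, as $U^{1/2}VU^{1/2}$ and $V^{1/2}UV^{1/2}$. These eigenvalues are therefore positive, and they increase with either factor. Those of $X(\nu^2)$ are the inverse squared frequencies $\omega_j(\nu)^{-2}$. We *define* $\eta_j(\zeta)>0$ by writing those of $Y(\zeta^2)$ as $\eta_j(\zeta)^{-2}$. Physically, $e^{-\eta_j\theta}$ is the decay of a mode around the bend at imaginary frequency.

Now replace $\rho$ by $a$ or $b$ in each term of Eq. (2.4), and use $y(C_0+y)^{-1}(D_0+y)^{-1}=(C_0+D_0+y)^{-1}$. Monotonicity gives

$$a^2(\lambda_j+\zeta^2)\le\eta_j^2\le b^2(\lambda_j+\zeta^2),\tag{2.5}$$

$$\frac ab\lambda_j+\frac{\nu^2}{b^2}\le\omega_j^2\le\frac ba\lambda_j+\frac{\nu^2}{a^2}.\tag{2.6}$$

Since $L(x,y)=L(0,y)(1+xY)=(1+yX)L(x,0)$, the operator $R$ is analytic in Hilbert–Schmidt norm for $x\ge0$, $y>0$. By Lidskii's theorem,

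$$\begin{aligned}H(x,y)&\equiv\operatorname{Tr}(\rho R)^2=\sum_j\left[\omega_j(\sqrt x)^2+y\right]^{-2},\\ \tilde H(x,y)&\equiv\operatorname{Tr}(\rho^{-1}R)^2=\sum_j\left[\eta_j(\sqrt y)^2+x\right]^{-2}.\end{aligned}\tag{2.7}$$

We define $\omega_j(0)$ as limits along a common sequence $\nu\to0$. By Eq. (2.6) and dominated convergence, the first line then holds at $x=0$ also.

The two spectra are linked as follows. Put $W=\operatorname{Tr}(\rho R\rho^{-1}R)$. From $\partial_xR=-R\rho^{-1}R$, $\partial_yR=-R\rho R$ and cyclicity of the trace, $\partial_xH=\partial_yW$ and $\partial_y\tilde H=\partial_xW$. Therefore

$$\partial_x^2H=\partial_y^2\tilde H.\tag{2.8}$$

This identity will take the place of the Bessel function analysis.

### B. Torque and energy

Normalize a mode with $m>0$ so that the denominator of Eq. (2.1) is $2/\alpha$. Its zero-point pressure on the wall $\theta=\alpha$ is $\frac12\langle B^2-E^2\rangle$, and the first moment of this pressure is

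$$\tau_n=\frac1{4\omega}\int_\Sigma\frac{|\nabla w-\nu\mathbf v|^2-\omega^2w^2}\rho=\frac\nu{4\omega}\int_\Sigma\frac{\mathbf v\cdot(\nu\mathbf v-\nabla w)}\rho.\tag{2.9}$$

The second form follows on pairing the second of Eqs. (2.2) with $w$. The Hellmann–Feynman theorem applied to Eq. (2.1), with analytic branches at level crossings, then gives

$$\tau_n=-\frac12\frac{\partial\omega_n}{\partial\alpha},\qquad|\tau_n|\le\frac{\omega_n}{2\alpha}.\tag{2.10}$$

The bound holds because each of the two terms in the first integral of Eq. (2.9) lies between $0$ and $2\omega^2/\alpha$. For $m=0$ the same pairing gives $\tau_n=0$.

We admit every cutoff satisfying

$$\chi\in C^\infty[0,\infty),\qquad\chi'(0)=1,\qquad\chi^{(n)}(t)=O(t^{-4-n})\quad(t\to\infty,\ n\ge0).\tag{2.11}$$

With $\chi_\delta(\omega)=\chi(\delta|\omega|)/\delta$, the regulated energy and torque are

$$E_\chi=\frac12\sum_n\chi_\delta(\omega_n),\qquad\tau_\chi=\sum_n\chi'(\delta\omega_n)\,\tau_n=-\frac{\partial E_\chi}{\partial\alpha}.\tag{2.12}$$

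Euclidean time splitting uses $\chi=te^{-t}$ for the energy but $\chi=-e^{-t}$ for the torque. This is the origin of the mismatch found with that regulator [4,5,12]. We must show that any such mismatch is independent of $\alpha$, up to terms that vanish with $\delta$.

## III. Divergent terms

Define a signed measure $\mu_\alpha$ on $\omega\ge0$ by

$$\int G\,d\mu_\alpha={\sum_{m\ge0}}'\sum_jG(\omega_j(mp))-\frac\alpha\pi\int_0^\infty d\nu\sum_jG(\omega_j(\nu)),\tag{3.1}$$

where the prime gives $m=0$ half weight. By Eq. (2.6), its total variation on $[0,\omega]$ is $O(\omega^3)$ for large $\omega$. The $m=0$ terms do not depend on $\alpha$, so

$$E_\chi=A+B\alpha+\frac12\int\chi_\delta\,d\mu_\alpha,\qquad B=\frac1{2\pi}\int_0^\infty d\nu\sum_j\chi_\delta(\omega_j(\nu)).\tag{3.2}$$

To show that $A+B\alpha$ contains all the divergences, we first compute a transform of $\mu_\alpha$.

Take $\psi\in C_c^\infty(0,\infty)$ and set $F(\nu)=\int dy\,\psi(y)H(\nu^2,y)$. This function is continuous, and it is $O(\nu^{-2})$ at infinity by Eq. (2.6). Integrating Eq. (2.8) twice in $x$ gives

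$$F(\nu)=c_0+c_1\nu^2-\int dy\,\psi''(y)\sum_j\left[\ln\left(1+\frac{\nu^2}{\eta_j^2}\right)-\frac{\nu^2}{\eta_j^2}\right].$$

Each bracket is at most $\nu^4/2\eta_j^4$ in magnitude, so the sum converges as a tempered distribution. Polynomials do not contribute to the Fourier transform away from the origin. Thus, for $\xi\ne0$,

$$\int_{-\infty}^\infty d\nu\,e^{i\nu\xi}F(\nu)=\frac{2\pi}{|\xi|}\int dy\,\psi''(y)\sum_je^{-\eta_j|\xi|}.$$

Both $F$ and its transform decay fast enough for Poisson summation. The term $\xi=0$ is the integral subtracted in Eq. (3.1), and the terms $\xi=2\alpha l$, $l\ne0$, sum to a logarithm. Since $\psi$ is arbitrary,

$$\int\frac{d\mu_\alpha(\omega)}{(\omega^2+y)^2}=-Q''(y),\qquad Q(y)=\sum_j\ln\left(1-e^{-2\alpha\eta_j(\sqrt y)}\right).\tag{3.3}$$

By Eq. (2.5), $Q=O(e^{-\alpha a\sqrt y})$ at infinity. By Eq. (3.3), $Q'''$ is bounded for $y\ge1$. The Landau–Kolmogorov inequality $\|Q''\|_\infty\le\text{const}\,\|Q\|_\infty^{1/3}\|Q'''\|_\infty^{2/3}$ on $[y,\infty)$ then gives

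$$Q''(y)=O(e^{-t_0\sqrt y}),\qquad t_0=\alpha a/3.$$

The function $I(z)=\int d\mu_\alpha\,(\omega^2-z^2)^{-2}$ is analytic and $O(|z|^4)$ for $\operatorname{Im}z\ge1$. We have just shown that it decays exponentially on the imaginary axis. The Phragmén–Lindelöf theorem, applied to $z^{-4}e^{-it_0z}I(z)$ in each of the two quadrants, gives

$$|I(z)|\le\text{const}\,|z|^4e^{-t_0\operatorname{Im}z}.$$

Now let $G$ be even, with Fourier transform $\hat G\in C_c^\infty(-t_0,t_0)$. The same is then true of $G_1(\omega)=\int_\omega^\infty2\omega'G(\omega')\,d\omega'$. Cauchy's formula for $G_1$, differentiated with respect to $\omega^2$, yields

$$\int G\,d\mu_\alpha=\frac1{\pi i}\int_{\operatorname{Im}z=\Lambda}dz\,z\,G_1(z)I(z).$$

For some $t_1<t_0$ and every $n$, the Paley–Wiener bound gives $G_1=O(|z|^{-n}e^{t_1\Lambda})$. Letting $\Lambda\to\infty$, we conclude that

$$\int G\,d\mu_\alpha=0\qquad\text{for even }G\text{ with }\hat G\in C_c^\infty(-t_0,t_0).\tag{3.4}$$

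So $\mu_\alpha$ has no short-time part, which is where ultraviolet divergences would arise.

## IV. Extraction of the finite part

### A. Removal of the cutoff

Restrict $\alpha$ to a compact interval, and use the smallest $t_0$ on it. Choose an even function $k$ with $\hat k\in C_c^\infty(-t_0,t_0)$ and $\hat k=1$ near zero. The convolution $k*\chi_\delta$ is a superposition of the functions $k(\omega-\omega')+k(\omega+\omega')$, each of which obeys Eq. (3.4). In Eq. (3.2) we may therefore replace $\chi_\delta$ under the integral against $\mu_\alpha$ by

$$G_\delta(\omega)=\int d\omega'\,k(\omega')\left[\chi_\delta(\omega)-\chi_\delta(\omega-\omega')\right].\tag{4.1}$$

Equation (2.11) gives $|\chi_\delta^{(n)}(\omega)|\le\text{const}\,|\omega|^{1-n}$ for $n\ge1$, uniformly in $\delta$. For $|\omega'|<\omega/2$, use Taylor's formula and the vanishing of all moments of $k$ of positive order. Elsewhere, use the bound on $\chi_\delta'$ and the rapid decay of $k$. This shows that $G_\delta$ and $G_\delta'$ are $O((1+\omega)^{-n})$ for every $n$, uniformly in $\delta$.

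Since $\chi_\delta'\to\operatorname{sgn}\omega$ boundedly, $G_\delta$ converges with its first derivative to $|\omega|-k*|\omega|$. This limit does not depend on $\chi$. By dominated convergence and the bound in Eq. (2.10), both $\int\chi_\delta\,d\mu_\alpha$ and its $\alpha$ derivative converge locally uniformly, to limits independent of $\chi$.

We may thus evaluate the limit with a convenient cutoff. Let $\beta$ be smooth, of compact support, and equal to 1 on $[0,1]$. Take

$$\chi(t)=-\frac4{3\pi}\int_0^\infty d\zeta\,\frac{\zeta^4\beta(\zeta)}{(t^2+\zeta^2)^2}.$$

The integral over $[0,1]$ is $1-\frac32t\operatorname{arccot}t+t^2/[2(1+t^2)]$, and the rest is smooth in $t^2$, so Eq. (2.11) holds. Equation (3.3) gives

$$\frac12\int\chi_\delta\,d\mu_\alpha=\frac1{3\pi}\int_0^\infty dy\,y^{3/2}\beta(\delta\sqrt y)\,Q''(y)\ \longrightarrow\ \frac1{4\pi}\int_0^\infty\frac{dy}{\sqrt y}\,Q(y).\tag{4.2}$$

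The two integrations by parts leave no boundary terms, because $Q''=O(y^{-2})$ at the origin and decays exponentially at infinity. Together with Eqs. (2.12) and (3.2), this proves Eqs. (1.3) and (1.4).

### B. Sign and size of the torque

The argument holds for every $\alpha>0$, with $\alpha>2\pi$ understood on the covering space. Since $E_{\rm ren}\to0$ as $\alpha\to\infty$, it satisfies the normalization condition of Ref. [5]. The renormalized torque is

$$\tau_{\rm ren}=-\frac1\pi\int_0^\infty d\zeta\sum_j\frac{\eta_j}{e^{2\alpha\eta_j}-1}.\tag{4.3}$$

Let $E_\parallel(\ell)$ be Eq. (1.4) with $\alpha\eta_j$ replaced by $\ell\sqrt{\lambda_j+\zeta^2}$. This is the energy of a straight piston of section $\Sigma$ and length $\ell$ [7]. Let $F_\parallel=-E_\parallel'$ be its force. The summands in Eqs. (1.4) and (4.3) are monotonic in $\eta_j$, so Eq. (2.5) gives

$$\begin{aligned}E_\parallel(\alpha a)&\le E_{\rm ren}\le E_\parallel(\alpha b)<0,\\ aF_\parallel(\alpha a)&\le\tau_{\rm ren}\le bF_\parallel(\alpha b)<0.\end{aligned}\tag{4.4}$$

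Expanding the logarithm also shows that $-E_{\rm ren}$ is completely monotonic in $\alpha$.

For two partitions in a complete ring, $B$ cancels between the two faces of a partition. The net torque is then $\tau_{\rm ren}(\alpha)-\tau_{\rm ren}(2\pi-\alpha)$ with no subtraction at all, and it closes the smaller gap. This sign agrees with the Kenneth–Klich theorem for mirror-image bodies [13].

### C. Annular sector

For the geometry of Ref. [5], at fixed axial wave number $k_z$, Eq. (2.3) is replaced by

$$L=-\partial_\rho\rho\,\partial_\rho+k_z^2\rho+x/\rho+y\rho,$$

with Dirichlet (TM) or Neumann (TE) conditions at $\rho=a,b$. Equation (2.8) follows as before. The $\eta_j^2$ are now the eigenvalues of $-(\rho\partial_\rho)^2+\kappa^2\rho^2$, where $\kappa^2=\zeta^2+k_z^2$. These are the radial eigenvalues introduced for the Dirichlet case in Ref. [6]. They obey

$$\eta_j^2\ge\left[\frac{j\pi}{\ln(b/a)}\right]^2+a^2\kappa^2,$$

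with $j=0$ occurring only for TE modes. Integrate Eq. (3.3) with $dk_z/2\pi$. The rest of the argument is unchanged, and gives the energy per unit length

$$\mathcal E_{\rm ren}=\frac1{4\pi}\int_0^\infty d\kappa\,\kappa\sum_{\rm TE,TM}\sum_j\ln\left(1-e^{-2\alpha\eta_j(\kappa)}\right).\tag{4.5}$$

For large $\alpha$ the terms with $j\ge1$ are exponentially small. First-order perturbation theory gives $\eta_0^2=\kappa^2(b^2-a^2)/[2\ln(b/a)]+O(\kappa^4)$. Rescaling $\kappa$ by $\alpha$, and using $\eta_0\ge a\kappa$ for domination, we find

$$\mathcal E_{\rm ren}\sim-\frac{\zeta(3)\ln(b/a)}{8\pi(b^2-a^2)\,\alpha^2},\qquad\alpha\to\infty.\tag{4.6}$$

The linear behavior seen numerically in Ref. [5] is therefore approached only as $\alpha^{-2}$. Equation (4.5) makes the numerical subtraction unnecessary.

## V. Green's dyadic of the wedge

We now remove the cylinders. We use the familiar conformal map [14]

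$$ds^2=\rho^2\left[d\theta^2+\frac{d\rho^2+dz^2+dt_E^2}{\rho^2}\right],$$

which takes the Euclidean wedge to $(0,\alpha)\times H^3$, with $H^3$ hyperbolic space. From here on, vector operations refer to $H^3$.

In an orthonormal frame put $e_i=F_{\theta i}$ and $b_i=\frac12\varepsilon_{ijk}F_{jk}$. Both fields are divergenceless, $\mathbf b=0$ on the walls, and

$$\partial_\theta\mathbf e=\operatorname{curl}\mathbf b,\qquad\partial_\theta\mathbf b=\operatorname{curl}\mathbf e.\tag{5.1}$$

Up to signs, $e_\rho=\rho^2B_z$ and $b_\rho=i\rho^2E_z$. The flat-space Euclidean stress is

$$\rho^4T_{\theta\theta}=\tfrac12(e^2-b^2),\qquad\rho^4T_{\theta i}=(\mathbf e\times\mathbf b)_i,\qquad\rho^4T_{ij}=e_ie_j-b_ib_j\quad(i\ne j).\tag{5.2}$$

The pressure is $P=T_{\theta\theta}$, and the Poynting vector has components $S_\mu=-iT_{t_E\mu}$.

Let $\sigma$ be the distance between two points of $H^3$. Write $s=\sinh\sigma$ and

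$$c=\cosh\sigma=\frac{\rho^2+\rho'^2+Z^2}{2\rho\rho'},\qquad Z^2=(z-z')^2+(t_E-t_E')^2.$$

The Neumann and Dirichlet scalar Green's functions are known (see, e.g., Ref. [3]). They are $\mathcal G_{N,D}=\mathcal G(\theta'-\theta)\pm\mathcal G(2\alpha-\theta'-\theta)$, with

$$\mathcal G(\phi)=\frac{g}{4\pi^2\rho\rho's},\qquad g(\sigma,\phi)=\frac p2\operatorname{Re}\coth\frac{p(\sigma+i\phi)}2.\tag{5.3}$$

Define

$$u=g\coth\sigma-g_\sigma,\qquad M_\parallel=\frac u{s^2},\qquad M_\perp=\frac{u_\sigma}{2s},\qquad M_\times=\frac{u_\phi}{2s},\tag{5.4}$$

where the subscripts $\sigma$ and $\phi$ denote derivatives. Because $g$ is harmonic in $(\sigma,\phi)$,

$$u_{\sigma\sigma}+u_{\phi\phi}=2u/s^2.\tag{5.5}$$

Let $\mathbf n$ be the unit tangent to the geodesic, directed away from the primed point. Let $\mathbf d$ be a vector at the primed point, parallel transported along that geodesic. Put $M\mathbf d=M_\parallel\mathbf n(\mathbf n\cdot\mathbf d)+M_\perp\mathbf d_\perp$. We claim that the vacuum correlator consists of the direct term

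$$\begin{aligned}\langle\mathbf e\,(\mathbf e'\cdot\mathbf d)\rangle&=-\langle\mathbf b\,(\mathbf b'\cdot\mathbf d)\rangle=-\frac{M\mathbf d}{2\pi^2},\\ \langle\mathbf b\,(\mathbf e'\cdot\mathbf d)\rangle&=-\langle\mathbf e\,(\mathbf b'\cdot\mathbf d)\rangle=\frac{M_\times\,\mathbf d\times\mathbf n}{2\pi^2},\end{aligned}\tag{5.6}$$

at $\phi=\theta'-\theta$, plus its image under $\theta'\to2\alpha-\theta'$, $\mathbf b'\to-\mathbf b'$.

To verify this, note first that in geodesic polar coordinates

$$M\mathbf d=\operatorname{curl}\left(\frac u{2s}\,\mathbf d\times\mathbf n\right),\qquad\operatorname{curl}M\mathbf d=\frac{u_{\phi\phi}}{2s}\,\mathbf d\times\mathbf n,$$

the second by Eq. (5.5). So the kernel (5.6) satisfies Maxwell's equations at the unprimed point. It is symmetric under exchange of the two fields, so it does so at the primed point too.

Next we check the axial components. With $\ell=M_\parallel=-\partial_c(g/s)$ we have $M_\perp=c\ell+\frac12s^2\partial_c\ell$ and

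$$M=-M_\perp\nabla\nabla'c+\frac{cM_\perp-M_\parallel}{s^2}\,\nabla c\,\nabla'c.$$

It follows that

$$M_{\rho\rho'}=\ell+\frac{Z^2}{2\rho\rho'}\,\partial_c\ell=-2\pi^2\rho^2\rho'^2(\partial_{t_E}^2+\partial_z^2)\mathcal G.$$

Also $\langle e_\rho b_\rho'\rangle=0$, because the geodesic and the two $\rho$ directions are coplanar. The claimed kernel therefore reproduces the standard TE and TM correlators

$$\langle B_zB_z'\rangle=(\partial_{t_E}^2+\partial_z^2)\mathcal G_N,\qquad\langle E_zE_z'\rangle=(\partial_{t_E}^2+\partial_z^2)\mathcal G_D,\qquad\langle E_zB_z'\rangle=0.$$

After Fourier transformation in $t_E$ and $z$, a source-free field with $\kappa\ne0$ is determined by $E_z$ and $B_z$. The kernel decays as $Z\to\infty$, so nothing is concentrated at $\kappa=0$. Applying this to each argument in turn proves the claim for $\theta\ne\theta'$, which is all we need.

Now put the primed point on the wall $\theta'=\alpha$, so that $\phi=\alpha-\theta$. There $\rho'^4P'=\frac12e'^2$, and the image doubles the correlators with $\mathbf e'$. Wick's theorem gives the connected functions

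$$\begin{aligned}\pi^4\rho^4\rho'^4\langle T_{\theta\theta}P'\rangle&=\tfrac12M_\parallel^2+M_\perp^2-M_\times^2,\\ \pi^4\rho^4\rho'^4\langle T_{\theta i}P'\rangle&=2M_\perp M_\times n_i,\\ \pi^4\rho^4\rho'^4\langle T_{ij}P'\rangle&=(M_\parallel^2-M_\perp^2+M_\times^2)\,n_in_j\quad(i\ne j).\end{aligned}\tag{5.7}$$

## VI. Slowly opening wedge

### A. Poynting vector

Let the wall be at $\theta=\alpha+he^{\zeta t}$, with the field in its vacuum state in the remote past. Its angular velocity at $t=0$ is $\Omega=\zeta h$. We work to first order in $h$, as is usual for moving mirrors [15], and then let $\zeta\to0^+$.

To this order, the tangential potential on the undisplaced wall is $-he^{\zeta t}F_{\theta i}$, up to a gauge transformation. By Green's identity, the retarded field with this boundary value is the one generated by the interaction $-he^{\zeta t}\int d\rho'dz'\rho'P'$. Kubo's formula for an interior observable $O$ at $t=0$ can then be written

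$$\Delta\langle O\rangle=h\int_{H^3}dV'\,e^{-i\zeta t_E'}\,\langle O\,\rho'^4P'\rangle.\tag{6.1}$$

Indeed, on inserting states of energy $E$, the retarded integral and this Euclidean integral give the same denominators $E\mp i\zeta$. The static case of Eq. (6.1) at $\alpha=\pi$ was used in Ref. [10].

Use polar coordinates about the observation point, in which the primed point lies in the direction $-\mathbf n$. Then $t_E'=-\rho sn_t/(c+sn_\rho)$. The spherical mean of $|t_E'|$ is bounded in $\sigma$, and $s^2$ times each right-hand side of Eq. (5.7) is integrable in $\sigma$ for $0<\phi\le\alpha$. By dominated convergence we may replace $he^{-i\zeta t_E'}$ by $h-i\Omega t_E'$, with an error $o(\Omega)$.

The spherical means we need are elementary:

$$\overline{t_E'n_t}=-\tfrac12\rho f_1,\qquad\overline{t_E'n_tn_\rho}=\tfrac12\rho f_2,$$

$$f_1=\coth\sigma-\frac\sigma{s^2},\qquad f_2=f_1\coth\sigma-\frac23.\tag{6.2}$$

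Inserting Eq. (5.7) in Eq. (6.1), we obtain

$$\Delta P=\frac{hJ}{\pi^3\rho^4},\qquad S_\theta=\frac{\Omega K(\phi)}{\pi^3\rho^3},\qquad S_\rho=-\frac{\Omega N(\phi)}{2\pi^3\rho^3},\tag{6.3}$$

where

$$\begin{aligned}J&=\int_0^\infty d\sigma\left(\frac{2u^2}{s^2}+u_\sigma^2-u_\phi^2\right),\\ K&=\int_0^\infty d\sigma\,f_1u_\sigma u_\phi,\\ N&=\int_0^\infty d\sigma\,f_2\left(\frac{4u^2}{s^2}-u_\sigma^2+u_\phi^2\right).\end{aligned}\tag{6.4}$$

This is the energy current at every interior point. Neither Eq. (1.1) nor energy conservation has been used to obtain it.

### B. Flux through an arc

For $0<\phi\le\alpha$, we have $u=O(\sigma^2)$ at the origin, and $u$ tends exponentially to a constant at infinity. No boundary terms arise in the integrations by parts below.

By Eq. (5.5), $dJ/d\phi=2[u_\sigma u_\phi]_0^\infty=0$. We may therefore evaluate $J$ at $\phi=\alpha$, where $u_\phi=0$ and $g=\frac p2\tanh\frac{p\sigma}2$. The operator $\mathcal A=\coth\sigma-\partial_\sigma$ satisfies $\mathcal A^\dagger\mathcal A=1-\partial_\sigma^2$ and $(2/s^2-\partial_\sigma^2)\mathcal A=-\mathcal A\partial_\sigma^2$. Since $u=\mathcal Ag$,

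$$J=\int_0^\infty d\sigma\,(g_\sigma^2+g_{\sigma\sigma}^2)=\frac{p^3(p^2+5)}{60}.\tag{6.5}$$

Thus $\Delta P=h\,\partial_\alpha P$, with $P$ given by Eq. (1.1). The part of the response proportional to $h$ is traceless and isotropic on $H^3$, so $\Delta T^{00}=\Delta P/3$. The pressure and energy density do follow their static values.

Next, differentiate $K$ and use Eq. (5.5):

$$K'=\int_0^\infty d\sigma\,f_1\left[\tfrac12\partial_\sigma(u_\phi^2-u_\sigma^2)+s^{-2}\partial_\sigma u^2\right].$$

Since $f_1'=\frac23-2f_2$ and $(f_1/s^2)'=-(4f_2+\frac23)/s^2$, integration by parts gives

$$N=K'-J/3.\tag{6.6}$$

We integrate $S_\rho$ along the arc $\rho=r$ from $\phi_0$ to $\alpha$, where $r\sin\phi_0=\epsilon$. Because $K(\alpha)=0$,

$$\Phi(r)=\frac\Omega{2\pi^3r^2}\left[K(\phi_0)+\frac{(\alpha-\phi_0)J}3\right].\tag{6.7}$$

It remains to find $K$ near the moving wall. Consider first $p=1$, for which $u$ becomes $u_1=s^2/[2(c-\cos\phi)^2]$. Using $(s^2f_1)'=2s^2$, one integration by parts gives

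$$K_1=-2\sin\phi\left(\tfrac15I_5\sin^2\phi-\tfrac14I_4\cos\phi\right),\qquad I_n=\int_0^\infty\frac{s^2\,d\sigma}{(c-\cos\phi)^n}.$$

From $\int_0^\infty d\sigma/(c-\cos\phi)=(\pi-\phi)/\sin\phi$ we have

$$I_3=\frac{\pi-\phi+\sin\phi\cos\phi}{2\sin^3\phi},\qquad I_{n+1}=\frac1n\frac{dI_n}{d\cos\phi}.$$

The bracket in $K_1$ reduces to $I_3/20$, so

$$K_1=-\frac{\pi-\phi+\sin\phi\cos\phi}{20\sin^2\phi}=-\frac\pi{20\sin^2\phi}+O(\phi).\tag{6.8}$$

For general $p$, write $u=u_1+v$. Near the origin, $g$ differs from its $p=1$ value by the analytic function

$$\frac{p^2-1}{12}\,\sigma-\frac{p^4-1}{720}\,(\sigma^3-3\sigma\phi^2)+\cdots.$$

Hence $v$ is analytic there, is even in both variables, and vanishes at $\sigma=0$:

$$v=\sigma^2\left[\frac{p^2-1}{36}+\frac{p^4-1}{360}+O(\sigma^2+\phi^2)\right]=\sigma^2\left[\frac f{360}+O(\sigma^2+\phi^2)\right].$$

We have

$$K-K_1=\int_0^\infty d\sigma\,f_1\left(v_\sigma\,\partial_\phi u_1+u_\sigma v_\phi\right).$$

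The region outside any fixed neighborhood of $\sigma=0$ contributes $O(\phi)$. So does the second term near the origin, since $f_1=O(\sigma)$, $v_\phi=O(\sigma^2\phi)$ and $u_\sigma=O((\sigma^2+\phi^2)^{-3/2})$. In the first term we may use

$$f_1\simeq\frac{2\sigma}3,\qquad v_\sigma\simeq\frac{f\sigma}{180},\qquad\partial_\phi u_1\simeq-\frac{8\sigma^2\phi}{(\sigma^2+\phi^2)^3}.$$

The corrections carry an extra factor $O(\sigma^2+\phi^2)$ and again contribute $O(\phi)$. Since $\int_0^\infty d\sigma\,\sigma^4\phi/(\sigma^2+\phi^2)^3=3\pi/16$,

$$K(\phi)=-\frac\pi{20\sin^2\phi}-\frac{\pi f}{180}+O(\phi).\tag{6.9}$$

Substituting Eqs. (6.5) and (6.9) in Eq. (6.7) gives

$$\Phi(r)=\Omega\left[-\frac1{40\pi^2\epsilon^2}+\frac{p^2(p^2+5)-f}{360\pi^2r^2}+O(\epsilon)\right].$$

As $p^2(p^2+5)-f=11-5p^2$, this is Eq. (1.5).

### C. Energy balance

Comparison with Eq. (1.2) now yields, for all $\alpha$, $r_1$ and $r_2$,

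$$\frac{d\mathcal E}{dt}=-\Omega\tau+\lim_{\epsilon\to0}\left[\Phi(r_1)-\Phi(r_2)\right].\tag{6.10}$$

The flux vanishes as the motion becomes slow, but the time needed to turn through a given angle grows as $1/\Omega$. The transported energy therefore stays finite in the quasistatic limit. It is this energy that the balance tested in Ref. [1] omits.

The $\epsilon^{-2}$ term is independent of both $r$ and $\alpha$. It comes from a current $-\Omega/(20\pi^2d^3)$ running parallel to the moving wall at distance $d$, which enters and leaves the layer at equal rates. If the boundary of the excluded region were not parallel to the wall, part of this current would cross it and would have to be counted. The $\alpha$-dependent part of $\Phi$ is unaffected by that choice.

There are two further checks. First, the worldsheet of a turning wall has extrinsic curvature of magnitude $\Omega$, and $1/20\pi^2$ is the known electromagnetic coefficient of the $d^{-3}$ stress near a curved conductor [2,10]. Second, the finite part of $S_\theta$ at the wall is, by Eq. (6.9), $\Omega\rho\,(T^{00}+P)$. This is the energy carried along with the wall plus the work done on it.

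The case $\alpha=\pi$ is elementary. Equations (6.6) and (6.8) give

$$S_\rho=-\frac\Omega{20\pi^3\rho^3}\left(\frac{\sin\theta-\theta\cos\theta}{\sin^3\theta}-\frac13\right),\qquad S_\theta=-\frac\Omega{20\pi^3\rho^3}\,\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}.\tag{6.11}$$

When a plane mirror begins to fold, the torque is zero, yet the energy in each layer changes. The current (6.11) supplies all of that change.

## VII. Conclusions

In a closed conducting sector of revolution that stays away from the axis, every cutoff in the class (2.11) leads to the same renormalized energy (1.4). The torque computed from the Maxwell stress is minus its derivative, and is bounded by Eq. (4.4). The absence of an anomaly found in Ref. [5] thus depends neither on separability nor on the particular regulator.

In the open wedge, the energy density and pressure of Deutsch and Candelas need no correction. The surfaces $\rho=r_1$ and $\rho=r_2$ are transparent, and turning a wall drives energy through them. The term in the energy proportional to $\alpha^{-1}$, which Ref. [5] left unexplained, corresponds to the flux $-\Omega/(72\alpha^2r^2)$. A conducting cylinder at rest admits no normal Poynting flux, which is why the anomaly disappears when the wedge is closed.

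Both results assume ideal conductors, and the second is first order in the displacement and velocity of the wall. The divergent current along the moving wall drops out of the balance. Its actual size would depend on the material of the wall, which we have not modeled.
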